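# A short proof that Baker–Akhiezer modules on intersections of shifted theta divisors are free

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cho, Mironov and Nakayashiki proved that the Baker–Akhiezer module on an intersection of $k$ shifted theta divisors in a $g$-dimensional abelian variety is free of rank $g!$ over a ring of differential operators in $g-k$ variables. We give a short proof. We keep cutting the intersection, first by $\theta$ and then by directional derivatives of $\theta$, until nothing is left, and we read off a basis from the resulting exact sequences. The only results quoted in the proof are Bertini's theorem and the cohomology of line bundles on an abelian variety.

## 1. The theorem

Let $X=\mathbb C^g/\Gamma$, with $\Gamma=\mathbb Z^g+\Omega\mathbb Z^g$, be a principally polarized abelian variety. Let $\theta$ be Riemann's theta function and $\Theta\subset X$ its divisor. For $n\in\mathbb Z$ and $b\in\mathbb C^g$, let $L_{n,b}$ be the line bundle whose local sections are the holomorphic functions satisfying

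$$
F(z+u+\Omega w)=\exp\!\big(-\pi\sqrt{-1}\,n\,{}^tw\Omega w-2\pi\sqrt{-1}\,{}^tw(nz+b)\big)F(z),\qquad u,w\in\mathbb Z^g. \tag{1}
$$

Thus $\theta(z-a)$ is a section of $L_{1,-a}$; call its divisor $\Theta_a$. Division by $\theta^n$ identifies $L_{n,b}$ with the sheaf $\mathcal L_b(n\Theta)$ of [CMN].

Fix $a_1,\dots,a_{g-1},c\in\mathbb C^g$. Put $Y^0=X$ and $Y^k=\Theta_{a_1}\cap\dots\cap\Theta_{a_k}$. The hypotheses of [CMN] are the following.

**(T)** $\Theta$ is smooth. For each $k<g$, the divisors $\Theta_{a_1},\dots,\Theta_{a_k}$ meet transversally, and so do $\Theta,\Theta_{a_1},\dots,\Theta_{a_k}$.

**(C)** $c+\sum_{i\in I}a_i\notin\Gamma$ for every $I\subset\{1,\dots,g-1\}$.

Let $\mathcal O$ be the ring of convergent power series in $x=(x_1,\dots,x_g)$, let $\mathcal K$ be its fraction field, and put

$$
E=\exp\Big(-\sum_{i=1}^g x_i\,\partial_{z_i}\log\theta(z)\Big).
$$

Let $z$ range over the preimage of $Y^k\setminus\Theta$ in $\mathbb C^g$. Define $\widetilde M^k(n)$ to be the $\mathcal O$-module of germs at $x=0$ of functions

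$$
F(z,x)\,\theta(z)^{-n}E,
$$

where, for $x$ in some neighbourhood of $0$, the *numerator* $F$ is holomorphic in $x$ and $F(\cdot,x)\in H^0(Y^k,L_{n,c+x})$. The *Baker–Akhiezer module* is the filtered space

$$
M^k=\bigcup_n M^k(n),\qquad M^k(n)=\mathcal K\otimes_{\mathcal O}\widetilde M^k(n).
$$

By (1), a section $F\in H^0(X,L_{n,c})$ with $n\ge1$ defines an element of every $\widetilde M^k(n)$, namely

$$
\phi_F=F(z+x/n)\,\theta(z)^{-n}E .
$$

Define the Eulerian numbers $r_n$ by

$$
P_g(t)=\sum_n r_nt^n=(1-t)^{g+1}\sum_{n\ge1}n^gt^n. \tag{2}
$$

Dividing by $(1-t)^g$ and comparing coefficients gives the recursion that defines $r_n$ in [CMN]. We have $P_1=t$, and applying $t\,d/dt$ to the series gives $P_{g+1}=t(1-t)P_g'+(g+1)tP_g$. Hence $r_n=0$ unless $1\le n\le g$, and $\sum r_n=g!$.

**Theorem.** *Assume* (T) *and* (C). *There is a basis $D_1,\dots,D_g$ of the constant vector fields in $x$ with the following property. For each $k$ with $0\le k<g$ there are sections $F_\lambda\in H^0(X,L_{n_\lambda,c})$, $1\le\lambda\le g!$, exactly $r_n$ of which have $n_\lambda=n$, such that for every $n$ the functions*

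$$
D_1^{\alpha_1}\cdots D_{g-k}^{\alpha_{g-k}}\,\phi_{F_\lambda},\qquad |\alpha|+n_\lambda\le n, \tag{3}
$$

*form an $\mathcal O$-basis of $\widetilde M^k(n)$.*

Put $\mathcal D_{g-k}=\mathcal K[D_1,\dots,D_{g-k}]$, filtered by order. By the Theorem, the functions (3) form a $\mathcal K$-basis of $M^k(n)$, and those with $|\alpha|+n_\lambda=n$ give a basis of $\operatorname{gr}_nM^k$. Therefore

$$
M^k=\bigoplus_{\lambda=1}^{g!}\mathcal D_{g-k}\,\phi_{F_\lambda},
\qquad
\operatorname{gr}M^k=\bigoplus_{\lambda=1}^{g!}(\operatorname{gr}\mathcal D_{g-k})\,[\phi_{F_\lambda}]
$$

are free, with $r_n$ generators in degree $n$. These are parts (i) and (ii) of the main theorem of [CMN] (Theorem 2 there), with one set of vector fields serving for all $k$.

## 2. Earlier work and what is new

Nakayashiki introduced these modules and proved freeness for $k=0$ and for $(g,k)=(3,1)$ [N1, N2]. Mironov [Mi] considered more general intersections, but according to [CMN] his proof of freeness is incomplete.

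Cho, Mironov and Nakayashiki [CMN] prove their theorem by induction on $k$, quoting Nakayashiki's theorem as the base case. Each step constructs monic annihilators of the restricted generators, identifies the kernel of restriction, and derives a matrix factorization. A second induction then modifies the generators degree by degree.

The shortest other route I know goes through Rothstein's criterion [R, §3.3]. For a $d$-dimensional variety with an ample divisor, it gives generic freeness of a Fourier–Mukai transform. Its hypotheses are the vanishing of intermediate cohomology and a base-point-free $d$-dimensional space of sections of the normal bundle. Its proof pushes forward along a finite map to $\mathbb P^{d-1}$ and applies Horrocks' splitting theorem, with a separate argument for curves. To deduce the theorem of [CMN] from it, one must still choose the directions, prove the vanishing on $Y^k$, compute the degrees of the generators, and identify the two modules.

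**What is new** here is the proof. The cohomological induction from $X$ down to $Y^k$ is a preliminary step in both routes above. We observe that the same induction, continued past $Y^k$, already produces the basis. This removes Nakayashiki's theorem, the modification of generators, the Fourier–Mukai transform and Horrocks' theorem. All values of $k$, including $k=0$ and the curve case $k=g-1$, are treated together. The conclusion also holds over $\mathcal O$, whereas [CMN] states it over $\mathcal K$. Section 4 records some further consequences.

The individual ingredients are familiar. For $j\le k$, the Lemma below is the induction of [Mi, Lemma 2] and [CMN, Lemmas 1–2]; we prove it in full. The symbol formula (4) underlies Nakayashiki's construction, and the role of base-point-freeness is explicit in [R]. Step 3 is the standard argument that a graded module is free over a regular sequence.

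The proof quotes two textbook facts.

**(V)** If $b\notin\Gamma$, then for all $n\in\mathbb Z$ we have $\dim H^0(X,L_{n,b})=\max(n,0)^g$, and $H^q(X,L_{n,b})=0$ for $0<q<g$. See [Mu, §8] for $n=0$ and [Mu, §16] for $n\ne0$.

**(B)** (Bertini.) On a projective complex manifold, if a linear space of sections of a line bundle has no common zero, then its general member vanishes transversally, possibly nowhere [H, III.10.9].

## 3. Proof of the Theorem

For $v\in\mathbb C^g$, let $D_v$ be differentiation in $x$ in the direction $v$. Let $\theta_v$ be the derivative of $\theta(z)$ in the direction $v$. Then

$$
D_v\big(F\theta^{-n}E\big)=(\theta\,D_vF-\theta_vF)\,\theta^{-n-1}E. \tag{4}
$$

Suppose that $F(z,x)$ is entire and $F(\cdot,x)\in H^0(X,L_{n,c+x})$. Differentiating (1) shows that $D_vF$ and $\theta_v$ transform like $F$ and $\theta$, up to the extra terms $-2\pi\sqrt{-1}\,({}^twv)F$ and $-2\pi\sqrt{-1}\,({}^twv)\theta$. These terms cancel in $\theta D_vF-\theta_vF$, which is therefore a section of $L_{n+1,c+x}$ on $X$. The same computation shows that $\theta_v|_\Theta$ is a section of $L_{1,0}|_\Theta$.

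### Step 1. Cut until nothing is left

Since $\Theta$ is smooth, the sections $\theta_v|_\Theta$ have no common zero. Each $Y^k\cap\Theta$ is smooth by (T). Using (B), choose linearly independent vectors $v_1,\dots,v_g$ one after another, so that for every $k<g$ the section $\theta_{v_m}$ vanishes transversally on the manifold

$$
Y^k\cap\Theta\cap\{\theta_{v_1}=\dots=\theta_{v_{m-1}}=0\}.
$$

This is possible because each $v_m$ is subject to only finitely many generic conditions. Put $D_m=D_{v_m}$.

Now fix $k$, put $d=g-k$, and write $D^\alpha=D_1^{\alpha_1}\cdots D_d^{\alpha_d}$. For $F\in H^0(X,L_{n,c})$ with $n\geq 1$, iterating (4) gives

$$
D^\alpha\phi_F=F^{(\alpha)}(z,x)\,\theta^{-n-|\alpha|}E .
$$

Here $F^{(\alpha)}$ is entire, $F^{(\alpha)}(\cdot,x)\in H^0(X,L_{n+|\alpha|,c+x})$, and

$$
F^{(\alpha)}(z,0)\equiv(-\theta_{v_1})^{\alpha_1}\cdots(-\theta_{v_d})^{\alpha_d}F(z)\pmod\theta. \tag{5}
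$$

Consider the sequence

$$
(s_1,\dots,s_{g+1})=\big(\theta(z-a_1),\dots,\theta(z-a_k),\ \theta,\ -\theta_{v_1},\dots,-\theta_{v_d}\big),
$$

and put $Z_j=\{s_1=\dots=s_j=0\}\subset X$. Every cut is transversal, so

$$
X=Z_0\supset\dots\supset Z_k=Y^k\supset Z_{k+1}=Y^k\cap\Theta\supset\dots\supset Z_{g+1}=\varnothing .
$$

Put $e_j=a_j$ for $j\le k$ and $e_j=0$ for $j>k$. Then $s_j$ is a section of $L_{1,-e_j}$ on $Z_{j-1}$, and we have exact sequences of sheaves

$$
0\to L_{n-1,b+e_j}|_{Z_{j-1}}\xrightarrow{\ s_j\ }L_{n,b}|_{Z_{j-1}}\to L_{n,b}|_{Z_j}\to0. \tag{6}
$$

### Step 2. Take global sections

Call $b$ *$j$-good* if $b+\sum_{i\in I}e_i\notin\Gamma$ for all $I\subset\{1,\dots,j\}$. This is an open condition, and by (C) the point $c$ is $j$-good for every $j$. For $0\le j\le g$, put

$$
R_j(n,b)=\operatorname{image}\big(H^0(X,L_{n,b})\to H^0(Z_j,L_{n,b})\big).
$$

**Lemma.** *Let $0\le j\le g$, let $b$ be $j$-good, and let $n\in\mathbb Z$.*

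(a) *If $j<g$, then $R_j(n,b)=H^0(Z_j,L_{n,b})$, and $H^q(Z_j,L_{n,b})=0$ for $0<q<g-j$.*

(b) *If $j>0$, the following sequence is exact:*

$$
0\to R_{j-1}(n-1,b+e_j)\xrightarrow{\ s_j\ }R_{j-1}(n,b)\to R_j(n,b)\to0. \tag{7}
$$

*Proof.* We use induction on $j$. The case $j=0$ is (V). Let $j>0$. Both $b$ and $b+e_j$ are $(j-1)$-good, so (a) holds for the first two sheaves in (6). Taking global sections gives (b), the last map being onto by the definition of $R_j$.

For $0\le q<g-j$ we have $H^{q+1}(Z_{j-1},L_{n-1,b+e_j})=0$. So $H^q(Z_{j-1},L_{n,b})\to H^q(Z_j,L_{n,b})$ is onto, which gives (a). ∎

Since $Z_g\subset\Theta$, formula (5) shows that multiplication by $s_{g+1}=-\theta_{v_d}$ maps $R_g(n-1,c)$ into $R_g(n,c)$. (For $n\le1$ the source is zero.) This map is injective because $s_{g+1}$ has no zero on $Z_g$. Define $R_{g+1}(n,c)$ to be its cokernel. Then (7) also holds for $j=g+1$ and $b=c$.

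By (V), (7) and induction on $j$,

$$
\sum_n\dim R_j(n,b)\,t^n=(1-t)^j\sum_{n\ge1}n^gt^n \tag{8}
$$

for $j\le g$ and every $j$-good $b$, and also for $j=g+1$ and $b=c$. We need two cases of this formula:

- For $j=k$, it shows that $\dim H^0(Y^k,L_{n,b})$ is the same for all $k$-good $b$.
- For $j=g+1$, comparison with (2) gives $\dim R_{g+1}(n,c)=r_n$.

### Step 3. Read off a basis at $x=0$

Write $R_j=\bigoplus_{n\ge1}R_j(n,c)$. Choose sections $F_\lambda\in H^0(X,L_{n_\lambda,c})$ whose images form a basis of $R_{g+1}$. There are $r_n$ of them in degree $n$, and $g!$ in all.

We use the following fact from linear algebra.

> Let $s$ be an injective linear map of degree one on a graded vector space $R=\bigoplus_{n\ge1}R(n)$. If homogeneous elements $f_\mu$ give a basis of $R/sR$, then the elements $s^pf_\mu$, $p\ge0$, form a basis of $R$.

This follows by induction on $n$ from $R(n)=sR(n-1)\oplus\operatorname{span}\{f_\mu:\deg f_\mu=n\}$.

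For $j>k$ we have $e_j=0$, so (7) says that $s_j$ is injective on $R_{j-1}$ with cokernel $R_j$. Apply the fact for $j=g+1,g,\dots,k+2$ in turn. It shows that $R_{k+1}$ has the basis

$$
(-\theta_{v_1})^{\alpha_1}\cdots(-\theta_{v_d})^{\alpha_d}F_\lambda .
$$

By (5), these elements lift to the elements $F_\lambda^{(\alpha)}(\cdot,0)$ of $R_k$. Apply the fact once more, with $s_{k+1}=\theta$. We conclude that at $x=0$ the functions

$$
\theta^{\,n-n_\lambda-|\alpha|}\,F_\lambda^{(\alpha)}(z,x),\qquad|\alpha|+n_\lambda\le n, \tag{9}
$$

form a basis of $R_k(n,c)=H^0(Y^k,L_{n,c})$. The functions (9) are exactly the numerators of the functions (3), viewed as elements of $\widetilde M^k(n)$.

### Step 4. Let $x$ vary

Fix $n\ge1$; for $n\le0$ we have $\widetilde M^k(n)=0$ by (8). List the functions (9) as $G_1,\dots,G_N$. At $x=0$ they are linearly independent on the dense subset $Y^k\setminus\Theta$ of $Y^k$. So there are points $p_1,\dots,p_N\in\mathbb C^g$ over this subset such that

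$$
\Delta(x)=\det\big(G_\mu(p_\nu,x)\big)
$$

is nonzero at $x=0$.

For small $x$ we still have $\Delta(x)\ne0$. Also $c+x$ is $k$-good, so $H^0(Y^k,L_{n,c+x})$ still has dimension $N$. Hence the $G_\mu(\cdot,x)$ form a basis of this space.

The numerator of any element of $\widetilde M^k(n)$ can therefore be written uniquely as $\sum_\mu h_\mu(x)G_\mu(z,x)$ for small $x$. Evaluating at $p_1,\dots,p_N$ and applying Cramer's rule shows that $h_\mu\in\mathcal O$. Thus (3) is an $\mathcal O$-basis of $\widetilde M^k(n)$. ∎

## 4. Consequences of the proof

Nothing in this section is needed for the Theorem.

**Holomorphic coefficients.** By (4), each $\partial_{x_i}$ maps the basis (3) into $\widetilde M^k(n+1)$. So all $g$ derivations act on $\bigcup_n\widetilde M^k(n)$, as does the affine ring of $Y^k\setminus\Theta$. Writing these actions in the generators $\phi_{F_\lambda}$ gives the commuting matrix differential operators and the evolution equations of [CMN]. By the Theorem, all their coefficients are holomorphic at $x=0$.

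**One set of generators for all $k$.** Step 3 asks only that, for each $n$, the chosen $r_n$ sections of $L_{n,c}$ map to a basis of a given $r_n$-dimensional quotient. For each $k$ this is a nonempty Zariski-open condition. Hence a general choice of the $F_\lambda$ works for $Y^0,\dots,Y^{g-1}$ simultaneously.

**Which directions work.** The proof also gives an exact criterion, which allows $\Theta$ to be singular away from $Y^k$.

**Proposition.** *Fix $k<g$ and put $d=g-k$. Assume* (C). *In place of* (T), *assume only that the scheme $Y^k$ is reduced and has no component inside $\Theta$. Then the conclusion of the Theorem holds for this $k$ and the fields $D_{v_1},\dots,D_{v_d}$ if and only if $\theta,\theta_{v_1},\dots,\theta_{v_d}$ have no common zero on $Y^k$.*

*Proof.* Suppose there is no common zero. Define the $Z_j$ as above, now as schemes, so that $Z_{g+1}=\varnothing$. Each $s_j$ is a section of an ample line bundle on the projective scheme $Z_{j-1}$. Hence $\dim Z_{j-1}\le\dim Z_j+1$, with the convention $\dim\varnothing=-1$. It follows that $\dim Z_j\le g-j$.

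In a regular local ring, $j$ elements that generate a proper ideal of height $j$ form a regular sequence [Ma, Theorems 17.4 and 17.8]. So the sequences (6) are exact, and Steps 2–4 apply unchanged.

Conversely, let $p$ be a common zero, and take $n=g+1$. Since $n>n_\lambda$ for every $\lambda$, formula (5) shows that all the numerators (9) vanish at $(p,0)$. For general $b_1,\dots,b_n$ with sum $c$, the section $F=\prod_i\theta(z+b_i)$ of $L_{n,c}$ does not vanish at $p$. So $\phi_F$ is not in the $\mathcal O$-span of (3). ∎

## References

[CMN] K. Cho, A. Mironov, A. Nakayashiki, *Baker–Akhiezer modules on the intersections of shifted theta divisors*, Publ. RIMS 47 (2011), 553–567; arXiv:1004.4051. Numbering refers to the arXiv version.

[H] R. Hartshorne, *Algebraic Geometry*, Springer, 1977.

[Ma] H. Matsumura, *Commutative Ring Theory*, Cambridge University Press, 1986.

[Mi] A. E. Mironov, *Commutative rings of differential operators corresponding to multidimensional algebraic varieties*, arXiv:math-ph/0211006 (2002).

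[Mu] D. Mumford, *Abelian Varieties*, Oxford University Press, 1970.

[N1] A. Nakayashiki, *Structure of Baker–Akhiezer modules of principally polarized abelian varieties, commuting partial differential operators and associated integrable systems*, Duke Math. J. 62 (1991), 315–358.

[N2] A. Nakayashiki, *Commuting partial differential operators and vector bundles over abelian varieties*, Amer. J. Math. 116 (1994), 65–100.

[R] M. Rothstein, *Dynamics of the Krichever construction in several variables*, arXiv:math/0201066 (2002).
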